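# A short proof that the Ginzburg–Landau corner energy is continuous at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correggi, Giacomelli and Kachmar proved that the two effective Ginzburg–Landau energies of a corner, defined on either side of the de Gennes constant Θ₀, have the same limit at Θ₀. We give a short, self-contained proof. The main step is a single localization with the partition of unity sech² + tanh² = 1.

## 1. The theorem

### Definitions

Fix $\beta\in(0,\pi)$ and put $b=\beta/2$. Let $S=\{(x,y):|y|<x\tan b\}$ and $D=\nabla+\frac i2(-y,x)$. Define

$$\mathcal E_\mu[\psi;\Omega]=\int_\Omega |D\psi|^2-\mu|\psi|^2+\tfrac\mu2|\psi|^4,\qquad \mathcal E_\mu[\psi]=\mathcal E_\mu[\psi;S].$$

The **sector energy** of Bonnaillie-Noël and Fournais [BF] is

$$E_{\rm sector}(\mu)=\inf_{\psi\in W}\mathcal E_\mu[\psi],\qquad W=\{\psi\in L^2(S):D\psi\in L^2(S)\}.$$

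For $0<\ell\le\infty$, real $f$ and $\alpha\in\mathbb R$, let $Q_{\alpha,\ell}(f)=\int_0^\ell f'^2+(t+\alpha)^2f^2$. Set

$$\Theta_0=\inf_{f,\alpha}\frac{Q_{\alpha,\infty}(f)}{\int_0^\infty f^2},\qquad E^{\rm 1D}_\ell(\mu)=\inf_{f,\alpha}\Big(Q_{\alpha,\ell}(f)+\int_0^\ell \tfrac\mu2f^4-\mu f^2\Big).$$

The de Gennes constant is $\Theta_0\approx0.59$. We use only that $0<\Theta_0<\frac34$. Let $(f_\ell,\alpha_\ell)$ be a minimizing pair for $E^{\rm 1D}_\ell$.

On each half $S_\pm=S\cap\{\pm y>0\}$ use the rotated coordinates

$$s=\mp(x\cos b+|y|\sin b),\qquad t=x\sin b-|y|\cos b=\operatorname{dist}(\cdot,\partial S).$$

In these coordinates

$$|y|=|s|\sin b-t\cos b,\qquad |D(e^{-ist/2}\phi)|^2=|\partial_t\phi|^2+|(\partial_s-it)\phi|^2.\tag{1}$$

Let $\Gamma=S\cap\{|s|<L,\ t<\ell\}$. Let $E_{L,\ell}(\mu)$ be the infimum of $\mathcal E_\mu[\psi;\Gamma]$ over all $\psi\in H^1(\Gamma)$ whose trace on $S\cap\partial\Gamma$ is

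$$\psi_0=f_\ell(t)\,e^{-i\alpha_\ell s-ist/2}.$$

For $\Theta_0<\mu<1$ and any fixed $a>1$, the **corner energy** of Correggi and Giacomelli [CG] is

$$E_{\rm corner}(\mu)=\lim_{\ell\to\infty,\ \ell\ll L\ll\ell^a}\big(E_{L,\ell}(\mu)-2LE^{\rm 1D}_\ell(\mu)\big).\tag{2}$$

Two conventions are needed to read this definition.

- The problem on $(0,\ell)$ has the symmetry $(t,\alpha)\mapsto(\ell-t,-\ell-\alpha)$. The intended profile is the one attached to $t=0$, so we take $\alpha_\ell\ge-\ell/2$.
- In general $\psi_0$ has an exponentially small jump where $\{t=\ell\}$ meets the bisector, and traces of $H^1$ functions cannot jump. We therefore use the datum $\min\{1,|y|\}\psi_0$. The remark in Section 4 shows that this particular choice is immaterial.

**Theorem.** *For every $\beta\in(0,\pi)$,*

$$\lim_{\mu\downarrow\Theta_0}E_{\rm corner}(\mu)=\lim_{\mu\uparrow\Theta_0}E_{\rm sector}(\mu)=E_{\rm sector}(\Theta_0).$$

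### Previous results

This is Theorem 1.1 of Correggi, Giacomelli and Kachmar [CGK]. They assume that $\mu_\beta:=\inf_{W\setminus\{0\}}\|D\psi\|^2/\|\psi\|^2$ is less than $\Theta_0$. Kachmar and Sundqvist [KS] have since proved this inequality for all $\beta\in(0,\pi)$.

The only proof of the theorem known to me is that of [CGK]. It uses:

- three auxiliary two-dimensional minimization problems, and an approximate monotonicity in $L$;
- existence, a priori bounds and Agmon estimates for two-dimensional minimizers;
- a comparison of $f_\ell$ with $f_\infty$ up to $O(\ell^{-\infty})$, and the bifurcation asymptotics of $f_\infty$.

### What is new

The proof below uses none of these ingredients, and it does not use $\mu_\beta<\Theta_0$. Its core is Proposition 3, an inequality for arbitrary functions that follows from one localization. We bound the quantity under the limit in (2) directly. So the existence of that limit, proved in [CG], is not an input either: the theorem holds with $\liminf$ or $\limsup$ in (2).

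The proof also gives the quantitative bound

$$E_{\rm corner}(\mu)\ge E_{\rm sector}(\Theta_0)-C\sqrt{\mu-\Theta_0}\qquad\text{for $\mu$ near }\Theta_0,$$

through an estimate that is uniform in $L$. Uniformity matters because $L\to\infty$ is taken before $\mu\downarrow\Theta_0$. (The arXiv version of [CGK, Proposition 3.1] derives its lower bound at lengths $L\ll(\mu-\Theta_0)^{-1}$ and does not spell out the passage to larger $L$.)

The two lemmas of Section 2 are known in substance, and we prove them in full. Beyond basic calculus of variations, we take only these textbook facts for granted (see [FH]):

- $C_c^\infty(\overline S)$ is dense in $W$, and $W$ embeds in $L^4$, so $\mathcal E_\mu$ is continuous on $W$.
- On the whole plane, $\|D\phi\|\ge\|\phi\|$ (the lowest Landau level).

**Notation.** The norm $\|\cdot\|$ is that of $L^2$, and

$$E_*=E_{\rm sector}(\Theta_0)\le0,\qquad q(\psi)=\|D\psi\|^2-\Theta_0\|\psi\|^2,\qquad \gamma=\tfrac34-\Theta_0 .$$

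Unless stated otherwise, $\mu=\Theta_0+\delta$ with $0<\delta\le\gamma/2$. Constants $c,C>0$ depend at most on $\beta$.

## 2. The flat boundary

**Lemma 1 (the profile is small).** *Let $\max\{8,\log(1/\delta)\}\le\ell\le\infty$. Then $E^{\rm 1D}_\ell\le E^{\rm 1D}_\infty<0$, and $E^{\rm 1D}_\ell$ is attained. Every minimizing pair $(f,\alpha)$ with $\alpha\ge-\ell/2$ satisfies*

$$|\alpha|\le4,\qquad |f(t)|+|f'(t)|\le C\sqrt\delta\,e^{-t}.$$

*Proof. Range of $\alpha$.* A pair with negative energy has $Q_{\alpha,\ell}(f)<\frac34\int f^2$. This excludes $\alpha\ge1$.

It also excludes $-\ell/2\le\alpha\le-4$. In that case the range of $z=t+\alpha$ contains $[-4,4]$. Let $h(z)$ be the odd function equal to $\frac34\min\{z,(4-z)_+\}$ for $z\ge0$. Expanding $\int(f'+hf)^2\ge0$ and integrating by parts gives

$$Q_{\alpha,\ell}(f)\ge\int(z^2+h'-h^2)f^2\ge\tfrac34\int f^2 .$$

*Existence.* Since $\mu>\Theta_0$, a small multiple of a near-minimizer for $\Theta_0$ shows that $E^{\rm 1D}_\infty<0$. With $\alpha$ confined to $[-4,1]$, the direct method gives a minimizing pair on the half-line. Its energy density is nonnegative for $t\ge5$, so restricting it gives $E^{\rm 1D}_\ell\le E^{\rm 1D}_\infty$. The direct method then applies to finite $\ell$ as well.

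Varying $f$ and $\alpha$ gives

$$f''=\big((t+\alpha)^2-\mu+\mu f^2\big)f,\qquad \int_0^\ell(t+\alpha)f^2=0,\tag{3}$$

with $f'=0$ at finite endpoints. Since $|f|$ is also a minimizer, uniqueness for the ODE shows that $f$ has no zero, and we take $f>0$. Testing the equation with $f$ gives

$$\mu\int f^4=\mu\int f^2-Q_{\alpha,\ell}(f),\qquad E^{\rm 1D}_\ell=-\tfrac\mu2\int f^4.\tag{4}$$

*Decay.* Let $M=\max f$. Evaluating (3) at a maximum point gives $M\le1$. For $t\ge7$ we have $f''\ge4f$. Compare $f$ there with $M\cosh(2\ell-2t)/\cosh(2\ell-14)$, or with $Me^{14-2t}$ if $\ell=\infty$. This gives $f\le CMe^{-2t}$ for all $t$. Integrating the equation from $t$ to $\ell$ then gives

$$f+|f'|\le CMe^{-t}.\tag{5}$$

*Size.* If $\ell<\infty$, extend $f$ by $f(\ell)(\ell+1-t)_+$ for $t>\ell$. This preserves (5). The definition of $\Theta_0$, applied to the extension, gives $Q_{\alpha,\ell}(f)\ge\Theta_0\int_0^\ell f^2-CM^2e^{-\ell}$. By (4) and (5),

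$$cM^4\le\mu\int_0^\ell f^4\le\delta\int_0^\ell f^2+CM^2e^{-\ell}\le C\delta M^2,$$

where the first inequality uses $|f'|\le CM$. Hence $M\le C\sqrt\delta$. ∎

From now on $f_\ell$ is extended to $[0,\infty)$ as in this proof.

The next lemma combines the Fourier reduction of Almog and Helffer [AH] with the cost function of Correggi and Rougerie [CR, §3.2].

**Lemma 2 (half-plane bound).** *Let $H=\{(s,t):t>0\}$. Let $v\in H^1(H)$ have bounded support and vanish for $s$ outside an interval $I$. Then*

$$\int_H|Dv|^2\ge\Theta_0\int_H|v|^2,\qquad \mathcal E_\mu[v;H]\ge|I|\,E^{\rm 1D}_\infty .$$

*Proof.* By (1), the Fourier transform of $e^{ist/2}v$ in $s$ turns $\int_H|Dv|^2$ into an integral over $\xi\in\mathbb R$ of the forms $Q_{\xi,\infty}$, applied to real and imaginary parts. This gives the first inequality.

Let $(f,\alpha)=(f_\infty,\alpha_\infty)$ and

$$G=\big((t+\alpha)^2-\mu+\tfrac\mu2f^2\big)f^2-f'^2 .$$

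By (3) and (5), $G'=2(t+\alpha)f^2$ and $G(0)=G(\infty)=0$. So $G$ first decreases and then increases, and $G\le0$.

The function $K=f^2+G$ is positive at $0$ and tends to $0$ at infinity. At a critical point of $K$ we have $f'=-(t+\alpha)f$, and hence $K=(1-\mu+\frac\mu2f^2)f^2>0$. Thus $K$ has no negative minimum, and $|G|\le f^2$.

Let $g\in H^1(0,\infty)$ be real with bounded support. Write $g=fp$ and $\xi=\alpha+\kappa$. Integrating by parts and using (3),

$$\begin{aligned}Q_{\xi,\infty}(g)-\mu\int(1-f^2)g^2&=\int f^2(p'^2+\kappa^2p^2)+\kappa G'p^2\\&=\int f^2(p'^2+\kappa^2p^2)-2\kappa Gpp'\ \ge0 .\end{aligned}$$

Integration over $\xi$ gives $\int_H|Dv|^2\ge\mu\int_H(1-f^2)|v|^2$. Therefore, by (4),

$$\mathcal E_\mu[v;H]\ge\int_{I\times(0,\infty)}\tfrac\mu2|v|^4-\mu f^2|v|^2\ \ge-\tfrac\mu2|I|\int_0^\infty f^4=|I|\,E^{\rm 1D}_\infty .\qquad∎$$

## 3. The main inequality

**Proposition 3.** *If $\psi\in W$ vanishes for $|s|>T$, then*

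$$\mathcal E_\mu[\psi]\ge 2TE^{\rm 1D}_\infty+E_*-\frac{48\sqrt\delta}{\gamma\sin b}.$$

*Proof.* Replacing $\psi$ by $\psi/\max\{1,|\psi|\}$ increases neither $|D\psi|$ nor $\frac12|\psi|^4-|\psi|^2$. So we may assume $|\psi|\le1$. For $k>0$ put

$$u=\psi\operatorname{sech}(ky),\qquad v=\psi\tanh(ky).$$

We have $\operatorname{sech}^2+\tanh^2=1$ and $(\operatorname{sech}')^2+(\tanh')^2=\operatorname{sech}^2$. The product rule (the IMS localization formula) therefore gives, pointwise,

$$|D\psi|^2=|Du|^2+|Dv|^2-k^2|u|^2,\qquad|\psi|^2=|u|^2+|v|^2 .\tag{6}$$

The localization error involves $u$ alone, which is the reason for choosing this partition. Since $|\psi|^4\ge|u|^4+|v|^4$, we obtain

$$\mathcal E_\mu[\psi]\ge\mathcal E_\mu[v]+\mathcal E_{\Theta_0}[u]-(\delta+k^2)\|u\|^2.\tag{7}$$

*The piece $v$.* It vanishes on the bisector. So its restriction to each of $S_\pm$ extends by zero to an $H^1$ function on the corresponding half-plane $\{t>0\}$. The two extensions are supported in $-T\le s\le0$ and $0\le s\le T$. Lemma 2 gives

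$$\mathcal E_\mu[v]\ge2TE^{\rm 1D}_\infty,\qquad q(v)\ge0.\tag{8}$$

*The piece $u$.* Let $\chi=\min\{t,1\}$ and $m^2=\int_{S\cap\{t<1\}}|u|^2$. The function $\chi u$ vanishes on $\partial S$, so the Landau bound applies to it:

$$\|u\|\le\|\chi u\|+m\le\|D(\chi u)\|+m\le\|Du\|+2m .$$

Squaring gives $\frac34\|u\|^2\le\|Du\|^2+12m^2$. Thus

$$\gamma\|u\|^2\le q(u)+12\int_{S\cap\{t<1\}}|u|^2,\tag{9}$$

and this argument is valid for every $u\in W$.

Each line $y=\text{const}$ meets $S\cap\{t<1\}$ in a segment of length $1/\sin b$. Since $|u|\le\operatorname{sech}(ky)$, we get $m^2\le2/(k\sin b)$. Also $q(u)\le\mathcal E_{\Theta_0}[u]$. Taking $k=\sqrt\delta$ in (7), and using (8) and (9), we find

$$\mathcal E_\mu[\psi]\ge2TE^{\rm 1D}_\infty+\Big(1-\frac{2\delta}\gamma\Big)\mathcal E_{\Theta_0}[u]-\frac{48\sqrt\delta}{\gamma\sin b}.$$

The middle term is at least $\min\{0,\mathcal E_{\Theta_0}[u]\}\ge E_*$. ∎

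## 4. Proof of the theorem

**The limit from the left.** For fixed $\psi$, the quantity

$$\mu^{-1}\mathcal E_\mu[\psi]=\mu^{-1}\|D\psi\|^2-\|\psi\|^2+\tfrac12\int_S|\psi|^4$$

is continuous and nonincreasing in $\mu>0$. Exchanging two infima gives

$$\lim_{\mu\uparrow\Theta_0}\frac{E_{\rm sector}(\mu)}\mu=\inf_{0<\mu<\Theta_0}\ \inf_\psi\frac{\mathcal E_\mu[\psi]}\mu=\inf_\psi\frac{\mathcal E_{\Theta_0}[\psi]}{\Theta_0}=\frac{E_*}{\Theta_0}.$$

**The limit from the right.** Fix $\delta$. Take $(L,\ell)$ far enough along the limit (2) that Lemma 1 applies and $L\le e^\ell$. Extend the boundary datum to $S$ by

$$w=\min\{1,\ |y|,\ (L+1-|s|)_+\}\ f_\ell(t)\,e^{-i\alpha_\ell s-ist/2}.$$

This function is Lipschitz. The competitors for $E_{L,\ell}$ are exactly the restrictions to $\Gamma$ of the functions $\psi\in W$ that equal $w$ on $S\setminus\Gamma$. We claim that

$$|w|+|Dw|\le C\sqrt\delta,\qquad|\mathcal E_\mu[w;S\setminus\Gamma]|\le C\delta,\qquad|\mathcal E_\mu[w;\Gamma]-2LE^{\rm 1D}_\ell|\le C\delta.\tag{10}$$

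By (1) and Lemma 1, $|w|+|Dw|\le C\sqrt\delta\,(1+t)e^{-t}$, which gives the first bound. It follows that the energy density of $w$ is at most $C\delta e^{-t}$ in modulus. The same is true of the one-dimensional energy density of $(f_\ell,\alpha_\ell)$. In particular $|E^{\rm 1D}_\ell|\le C\delta$.

Outside $\Gamma$, the function $w$ is supported in $\{L\le|s|\le L+1\}\cup\{|s|\le L,\ t\ge\ell\}$. The integral of $e^{-t}$ over this set is at most $2+2Le^{-\ell}\le4$. This gives the second bound.

Finally, $2LE^{\rm 1D}_\ell$ is the integral of the one-dimensional density over the rectangle $|s|<L$, $0<t<\ell$. By (1), the part of the rectangle where $|s|\sin b-t\cos b\ge1$ corresponds to $\Gamma\cap\{|y|\ge1\}$, and there the two densities agree. The rest lies in $\{|s|\le C(1+t)\}$, where $e^{-t}$ is integrable. This proves (10).

*Lower bound.* Let $\psi\in W$ equal $w$ outside $\Gamma$. Apply Proposition 3 with $T=L+1$. By (10) and $E^{\rm 1D}_\infty\ge E^{\rm 1D}_\ell\ge-C\delta$,

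$$\mathcal E_\mu[\psi;\Gamma]=\mathcal E_\mu[\psi]-\mathcal E_\mu[w;S\setminus\Gamma]\ge2LE^{\rm 1D}_\ell+E_*-C\sqrt\delta .$$

*Upper bound.* Fix $\phi\in C_c^\infty(\overline S)$. For large $L$ and $\ell$, the function $\phi+w$ is a competitor. The cross terms in its energy live on the support of $\phi$, and each contains a factor $w$ or $Dw$. Also $|\mathcal E_\mu[\phi]-\mathcal E_{\Theta_0}[\phi]|\le C_\phi\delta$. So (10) gives

$$\mathcal E_\mu[\phi+w;\Gamma]\le2LE^{\rm 1D}_\ell+\mathcal E_{\Theta_0}[\phi]+C_\phi\sqrt\delta,$$

with $C_\phi$ independent of $\delta$, $L$ and $\ell$.

Passing to the limit (2) in both bounds yields

$$E_*-C\sqrt\delta\ \le\ E_{\rm corner}(\Theta_0+\delta)\ \le\ \mathcal E_{\Theta_0}[\phi]+C_\phi\sqrt\delta .$$

Let $\delta\downarrow0$ and then take the infimum over $\phi$. By density, $\lim_{\mu\downarrow\Theta_0}E_{\rm corner}(\mu)=E_*$. ∎

**Remark (other conventions for the datum).** We used only that $w$ is a Lipschitz extension of the datum which vanishes for $|s|>L+1$ and satisfies (10). For large $\ell$ these properties survive two operations:

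- multiplying $w$ by a constant phase on each of $S_\pm$;
- adding a function supported in $\{|s|\le L+1\}$ whose $W^{1,\infty}$ norm is $O(\ell^{-\infty})$.

The second operation covers any other removal of the jump by a correction of that size. Together they cover the phase $e^{+i\alpha_\ell s-ist/2}$ printed in [CGK]. Indeed, multiplying $w$ by $e^{2i\alpha_\ell L\operatorname{sgn}s}$ matches that datum on $|s|=L$. One then interpolates linearly to it in the layer $|t-\ell|\le1$, where $f_\ell$ and $f_\ell'$ are $O(e^{-\ell})$.

## 5. The problem at the threshold

The proof of the theorem is complete. The same inequalities also give the accompanying Corollary 1.2 of [CGK]. The weighted estimate below is a shortened form of their Lemma 5.7.

**Corollary.** *The energy $E_*$ is finite and attained. It is negative if $\mu_\beta<\Theta_0$, which by [KS] holds for all $\beta\in(0,\pi)$.*

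*Proof.* If $\mu_\beta<\Theta_0$, some $\phi$ has $q(\phi)<0$. Small multiples of $\phi$ have negative energy.

Let $\psi\in W$ have bounded support. With $k=\sqrt\gamma$, identity (6) reads $q(\psi)=q(v)+q(u)-\gamma\|u\|^2$. Neither $q(v)\ge0$ nor (9) requires $|\psi|\le1$, so

$$q(\psi)\ge-\int_SV|\psi|^2,\qquad V=12\cdot\mathbf 1_{\{t<1\}}\operatorname{sech}^2(\sqrt\gamma\,y).\tag{11}$$

The function $V$ decays exponentially in $r=\sqrt{x^2+y^2}$. By density and truncation, $E_*\ge-\int_SV>-\infty$.

Let $\psi_n$ minimize $\mathcal E_{\Theta_0}$ among the functions in $W$ that vanish for $r>n$. By truncation we may take $|\psi_n|\le1$, and by density $\mathcal E_{\Theta_0}[\psi_n]\to E_*$. Testing the Euler–Lagrange equation with $\rho^2\psi_n$, for a real Lipschitz function $\rho$, gives

$$q(\rho\psi_n)+\Theta_0\int_S\rho^2|\psi_n|^4=\int_S|\nabla\rho|^2|\psi_n|^2.\tag{12}$$

Put $X_n=\int_S(1+r)^2|\psi_n|^4$. Taking $\rho=1$ shows that $q(\psi_n)\le0$. Since $(1+r)^{-2}$ is integrable on $S\cap\{t<1\}$, (9) and Cauchy–Schwarz give $\|\psi_n\|^2\le CX_n^{1/2}$. Taking $\rho=1+r$ and using (11),

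$$\Theta_0X_n\le\|\psi_n\|^2+\int_S(1+r)^2V\le CX_n^{1/2}+C.$$

Hence $X_n$, $\|\psi_n\|$ and $\|D\psi_n\|$ are bounded.

A subsequence converges weakly in $W$ to some $\psi_*$. It converges strongly in $L^4$, by Rellich's theorem and the bound on $X_n$. So $\psi_*$ solves the Euler–Lagrange equation against test functions of bounded support, and by density against all of $W$. Testing with $\psi_*$, and using (12) with $\rho=1$, we conclude that

$$\mathcal E_{\Theta_0}[\psi_*]=-\tfrac{\Theta_0}2\int_S|\psi_*|^4=-\lim_n\tfrac{\Theta_0}2\int_S|\psi_n|^4=\lim_n\mathcal E_{\Theta_0}[\psi_n]=E_* .\qquad∎$$

## References

[AH] Y. Almog, B. Helffer, *The distribution of surface superconductivity along the boundary: on a conjecture of X. B. Pan*, SIAM J. Math. Anal. 38 (2007), 1715–1732.

[BF] V. Bonnaillie-Noël, S. Fournais, *Superconductivity in domains with corners*, Rev. Math. Phys. 19 (2007), 607–637.

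[CG] M. Correggi, E. L. Giacomelli, *Effects of corners in surface superconductivity*, Calc. Var. Partial Differential Equations 60 (2021), 236.

[CGK] M. Correggi, E. L. Giacomelli, A. Kachmar, *On the Ginzburg–Landau energy of corners*, Nonlinearity 38 (2025); arXiv:2403.11286. Numbering refers to the arXiv version.

[CR] M. Correggi, N. Rougerie, *On the Ginzburg–Landau functional in the surface superconductivity regime*, Comm. Math. Phys. 332 (2014), 1297–1343; arXiv:1309.2268.

[FH] S. Fournais, B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, 2010.

[KS] A. Kachmar, M. Sundqvist, *Bound states for the magnetic Neumann Laplacian in planar sectors*, arXiv:2607.12600 (2026).
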